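\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem 1.2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Eb}[1]{E^\bullet(#1)}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The idempotent criterion for weak lumping]{A short proof of the idempotent criterion for weak lumping on left cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a subgroup of a finite group $G$. Crane, Guti\'errez, Russell and Wildon proved that an irreducible left-invariant random walk on $G$ induces a time-homogeneous Markov chain on $G/H$ exactly when some idempotent of $\C[H]$ satisfies three conditions involving the initial distribution and the step distribution. We give a short self-contained proof of their theorem. The Markov property says that one fixed element of $\C[G]$ annihilates, on the right, every conditional distribution of the walk given the cosets it has visited. By Maschke's theorem these distributions have the same right annihilator as a single idempotent, and the three conditions can then be read off. The proof also shows that, for a reducible walk, the same conditions characterise weak lumping with a $G$-invariant transition matrix.
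\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

Fix a finite group $G$ and a subgroup $H$. A \emph{weight} is a non-zero function $w : G \to \R_{\ge 0}$, and it is \emph{irreducible} if its support generates~$G$. Rescaling a weight changes neither its walk nor the conditions in our theorems, so we always take $w$ to be a probability distribution. Choose $X_0$ according to a distribution $\alpha$ on $G$, and obtain $X_{t+1}$ from $X_t$ by multiplying on the right by an independent sample from $w$. The result is the \emph{left-invariant random walk} $\MC(\alpha,w)$. An observer who is told only the left cosets $X_0H, X_1H, \ldots$ sees a process that may or may not be Markov.

\begin{definition}\label{defn:lumps}
Let $Q$ be a stochastic matrix indexed by $G/H$. The walk $\MC(\alpha,w)$ \emph{lumps weakly to $G/H$ with transition matrix $Q$} if
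\[ \P[X_{t+1} \in C \mid X_0 \in C_0, \ldots, X_t \in C_t] = Q(C_t, C) \]
for all $t \ge 0$ and all left cosets $C_0, \ldots, C_t, C$ for which the conditioning event has positive probability. It \emph{lumps weakly to $G/H$} if this holds for some~$Q$.
\end{definition}

The main theorem of Crane, Guti\'errez, Russell and Wildon \cite{CGRW} determines all the pairs $(\alpha, w)$, with $w$ irreducible, for which the walk lumps weakly. The purpose of this paper is to give a simpler proof. The only result we assume, beyond the definitions, is that an irreducible finite Markov chain has a unique stationary distribution.

\subsection{Main results}\label{subsec:mainResults}
We identify a function $x$ on $G$ with the element $\sum_g x(g)g$ of the group algebra $\C[G]$. Write $\eta_K$ for the uniform distribution on a non-empty set $K \subseteq G$, and put
\[ \Eb{H} = \{ e \in \C[H] : e^2 = e,\ \eta_H e = \eta_H \}. \]

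\begin{theorem}[{\cite[Theorem 1.2]{CGRW}}]\label{thm:main}
For an irreducible weight $w$ and a distribution $\alpha$, the walk $\MC(\alpha,w)$ lumps weakly to $G/H$ if and only if some $e \in \Eb{H}$ satisfies
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\alpha \in \C[G]e$,
\item $ew(1-e) = 0$,
\item $(e-\eta_H)w\eta_H = 0$.
\end{enumerate}
For every such $e$ and every $t \ge 0$, the conditional distributions of $X_t$ and of $X_{t+1}$ given $X_0H, \ldots, X_tH$ lie in $\C[G]e$.
\end{theorem}

The idea of the proof is as follows. Let $S$ be the set of unnormalised conditional distributions of $X_t$ given $X_0H, \ldots, X_tH$, for all $t$. Each $u \in S$ is supported on one left coset, and so has a left translate in $\C[H]$. Left translation has no effect on an equation $uy = 0$. It follows that there is an idempotent $e \in \C[H]$ such that
\[ Sy = 0 \iff ey = 0 \qquad \text{for all } y \in \C[G]. \]
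Conditions (i), (ii) and (iii) come from the three substitutions
\[ y = 1-e, \qquad y = w(1-e), \qquad y = (1-\eta_H)w\eta_H. \]

The same argument gives the two extreme ideals that are used in \cite{CGRW} to test for weak lumping.

\begin{corollary}\label{cor:extreme}
Let $w$ be an irreducible weight.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Given $\alpha$, there is a least ideal $\C[G]e$ with $e \in \Eb{H}$ satisfying \textup{(i)} and \textup{(ii)}. It is generated by a real idempotent $e_\alpha \in \Eb{H}$, and $\MC(\alpha,w)$ lumps weakly if and only if $e_\alpha$ satisfies \textup{(iii)}.
\item Suppose that the walk lumps weakly from some initial distribution. Then there is a greatest ideal $J_w = \C[G]e$ with $e \in \Eb{H}$ satisfying \textup{(ii)} and \textup{(iii)}. It contains $\eta_G$, and $\MC(\alpha,w)$ lumps weakly if and only if $\alpha \in J_w$.
\end{enumerate}
\end{corollary}

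This recovers Corollaries 1.5 and 1.6 and Theorem 1.7 of \cite{CGRW}, and the fact, proved in \cite[\S 8]{CGRW}, that real idempotents suffice.

\subsection{Example: finding the idempotent for a shuffle}\label{subsec:example}
Let $G = \Sym_n$, where $n \ge 3$, act on the right on the positions in a deck of cards. Let $H$ be the stabiliser of the top position, and let $T$ be the subgroup of $H$ that also fixes the bottom position. A left coset of $H$ specifies the top card, and a left coset of $T$ specifies the top and bottom cards. In the shuffle of \cite[\S 1.2.4]{CGRW}, the bottom card is reinserted directly below one of the other $n-1$ cards, chosen uniformly, after which the top card goes to the bottom.

Suppose that the deck has top card $a$, bottom card $b$ and a uniformly random middle. One shuffle puts $a$ at the bottom. With probability $1/(n-1)$ it puts $b$ on top and leaves the middle unchanged. Otherwise the old second card comes to the top, and $b$ takes a uniformly random place in the new middle. In both cases the new middle is uniformly ordered, given the new top card. So if $\alpha = \eta_T$ then every element of $S$ is a scalar multiple of some $g\eta_T$, and we may take $e = \eta_T$. Condition (iii) holds because the new top card is uniform on the $n-1$ cards other than $a$, whatever the value of $b$.

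\subsection{The role of irreducibility}\label{subsec:irreducibility}
Irreducibility is used once in our proof, to identify the transition matrix of the coset process. It can be exchanged for a symmetry assumption. Call a matrix $Q$ indexed by $G/H$ \emph{invariant} if $Q(gB,gC) = Q(B,C)$ for all $g \in G$ and all left cosets $B$ and $C$.

\begin{theorem}\label{thm:reducible}
Let $w$ be any weight and $\alpha$ any distribution. Then $\MC(\alpha,w)$ lumps weakly to $G/H$ with an invariant transition matrix if and only if some $e \in \Eb{H}$ satisfies \textup{(i)}, \textup{(ii)} and \textup{(iii)}.
\end{theorem}

The word `invariant' cannot be omitted, as a variant of \cite[Example 1.13]{CGRW} shows. Take $G = \Sym_3$ and $H$ of order $2$, and let the walk start at the identity and always multiply by a fixed $3$-cycle $\sigma$. The coset process $\sigma^tH$ is Markov. It steps from $H$ to $\sigma H$ with probability $1$, whereas an invariant matrix has $Q(H,\sigma H) = Q(H,\sigma^{-1}H)$.

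\subsection{Earlier work}\label{subsec:earlierWork}

\subsubsection*{Weak lumping of general chains}
Kemeny and Snell \cite[\S 6.4]{KS} studied weak lumping through the conditional distributions of the current state given the past lumps. They showed, for regular chains, that the lumped transition matrix must be the one obtained from the stationary distribution. Their approach was developed by Rubino and Sericola \cite{RS}, and by Gurvits and Ledoux \cite{GL}, who gave a criterion in terms of the linear span of these distributions. Our Lemmas~\ref{lemma:Markov} and~\ref{lemma:matrix} are these classical ideas, written in the group algebra.

\subsubsection*{Strong and exact lumping}
When $e=1$, only (iii) is a constraint, and it is the condition for strong lumping found by Britnell and Wildon \cite{BW}. When $e = \eta_H$, condition (ii) is an instance of the intertwining condition of Rogers and Pitman \cite{RP}.

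\subsubsection*{The original proof}
The closest work is \cite{CGRW}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know. Necessity is proved there in several stages. The Gurvits--Ledoux criterion is established in \S 2.1. In \S\S 5.2--5.3 the subspaces that contain $\eta_G$ and satisfy this criterion are shown to be closed under sums, so that there is a greatest one. Maximality is then used to prove that this subspace is a left ideal, and it is recognised as an induced ideal using \S 3.5. Finally, in \S 5.4, its properties are translated into equations for an idempotent generator.

We keep from \cite{CGRW} the group algebra setting, the element $(1-\eta_H)w\eta_H$, and the passage from a left ideal of $\C[H]$ to an idempotent. Our proof of sufficiency is essentially the induction in \cite[Corollary 2.12]{CGRW}. What is new is the use of the right annihilator of $S$, which replaces all the stages above by Lemma~\ref{lemma:annihilator}. Since the annihilator is unchanged by left translations of the elements of $S$, we never have to prove that a space defined by the walk is closed under such translations.

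\subsection{Outline}
\begin{itemize}
\item In \S\ref{sec:Markov} we express weak lumping as the equation $S(1-\eta_H)w\eta_H = 0$.
\item In \S\ref{sec:algebra} we construct the idempotent.
\item In \S\ref{sec:proof} we prove Theorem~\ref{thm:main}. Sections~\ref{sec:Markov}--\ref{sec:proof} contain the whole proof.
\item In \S\ref{sec:consequences} we deduce Corollary~\ref{cor:extreme} and Theorem~\ref{thm:reducible}.
\end{itemize}

\section{Background from Markov chain theory}\label{sec:Markov}

The letters $B$, $C$, $C_i$ denote left cosets of $H$. For $x \in \C[G]$ and $K \subseteq G$, put $x(K) = \sum_{g \in K} x(g)$ and $\pi_K(x) = \sum_{g \in K} x(g)g$. We call $x(G)$ the \emph{mass} of $x$; mass is multiplicative. Since $g\eta_H = \eta_{gH}$, we have
\begin{equation}\label{eq:average}
x\eta_H = \sum_{C} x(C)\,\eta_C .
\end{equation}

\begin{definition}\label{defn:history}
The \emph{history vector} of a sequence of cosets $C_0, \ldots, C_t$ is
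\[ u_{C_0 \ldots C_t} = \sum_{g \in C_t} \P[X_0 \in C_0, \ldots, X_t \in C_t,\ X_t = g]\, g . \]
Let $S$ be the set of all history vectors, for all $t \ge 0$.
\end{definition}

Let $u = u_{C_0 \ldots C_t}$. The next increment of the walk is independent of the past, so the coefficient of $g$ in $uw$ is $\P[X_0 \in C_0, \ldots, X_t \in C_t,\ X_{t+1} = g]$. Thus, when $u \ne 0$, the conditional distributions of $X_t$ and $X_{t+1}$ given this history are $u/u(G)$ and $uw/u(G)$. Moreover
\begin{equation}\label{eq:recursion}
u_{C} = \pi_{C}(\alpha), \qquad u_{C_0 \ldots C_t C} = \pi_C(u_{C_0 \ldots C_t}\, w).
\end{equation}

Define
\[ Q_w(B,C) = (\eta_B w)(C), \qquad d = (1-\eta_H)w\eta_H . \]
So $Q_w(B,C)$ is the probability of stepping into $C$ from a uniformly random point of $B$. We write $Sy = 0$ to mean that $uy = 0$ for all $u \in S$.

\begin{lemma}\label{lemma:Markov}
For any weight $w$, the walk $\MC(\alpha,w)$ lumps weakly with transition matrix $Q_w$ if and only if $Sd = 0$.
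\end{lemma}

\begin{proof}
Let $u = u_{C_0 \ldots C_t}$. By~\eqref{eq:average} we have $u\eta_H = u(G)\eta_{C_t}$, and by~\eqref{eq:average} again,
\[ ud = \bigl(uw - u(G)\eta_{C_t}w\bigr)\eta_H = \sum_C \bigl( (uw)(C) - u(G)\,Q_w(C_t,C) \bigr)\eta_C . \]
For $u \neq 0$, this vanishes exactly when the conditional probability of $X_{t+1} \in C$, namely $(uw)(C)/u(G)$, equals $Q_w(C_t,C)$ for every $C$.
\end{proof}

\begin{lemma}\label{lemma:matrix}
If $w$ is irreducible and $\MC(\alpha,w)$ lumps weakly with transition matrix $Q$, then $Q = Q_w$.
\end{lemma}

\begin{proof}
We have $\P[X_t \in B,\, X_{t+1} \in C] = \P[X_t \in B]\,Q(B,C)$ for every $t$. That is, each $x = \alpha w^t$ satisfies the linear equation
\[ \bigl(\pi_B(x)w\bigr)(C) = x(B)\,Q(B,C). \]
Hence so does any limit point $\mu$ of the averages $\mu_n = \frac1n\sum_{t<n} \alpha w^t$. Since $\mu_n w - \mu_n = (\alpha w^n - \alpha)/n \to 0$, the distribution $\mu$ is stationary, and so $\mu = \eta_G$ by irreducibility. Put $x = \eta_G$ and divide by $\eta_G(B)$.
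\end{proof}

\section{Idempotents and right annihilators}\label{sec:algebra}

If $e \in \C[H]$ then $\eta_H e = e\eta_H = e(G)\eta_H$. Hence $\Eb{H}$ is the set of idempotents of $\C[H]$ of mass $1$, and for such an idempotent
\begin{equation}\label{eq:iii}
(e-\eta_H)w\eta_H = ed .
\end{equation}

\begin{lemma}\label{lemma:annihilator}
Let $A$ be a subset of $\C[G]$, each of whose elements is supported on a single left coset of $H$. There is an idempotent $e \in \C[H]$ such that
\[ Ay = 0 \iff ey = 0 \qquad \text{for all } y \in \C[G]. \]
\end{lemma}

\begin{proof}
For $g \in G$, the equations $uy = 0$ and $guy = 0$ are equivalent. Translating each element of $A$ separately, we may therefore assume that $A \subseteq \C[H]$. Let $U$ be the left ideal of $\C[H]$ generated by $A$, so that $Ay = 0$ if and only if $Uy = 0$.

It remains to write $U = \C[H]e$ for an idempotent $e$, which is Maschke's theorem. Make $H$ an orthonormal basis of $\C[H]$. Left multiplication by an element of $H$ is unitary, so $U^\perp$ is a left ideal. Write $1 = e+e'$ with $e \in U$ and $e' \in U^\perp$. If $u \in U$ then $u - ue = ue' \in U \cap U^\perp = 0$. Thus $e^2 = e$ and $U = \C[H]e$.
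\end{proof}

\section{The characterisation of weak lumping}\label{sec:proof}

We repeat the theorem, using~\eqref{eq:iii} to shorten the third condition.

\begin{mainthm}
For an irreducible weight $w$ and a distribution $\alpha$, the walk $\MC(\alpha,w)$ lumps weakly to $G/H$ if and only if some $e \in \Eb{H}$ satisfies
\[ \textup{(i)}\ \ \alpha \in \C[G]e, \qquad \textup{(ii)}\ \ ew(1-e) = 0, \qquad \textup{(iii)}\ \ ed = 0. \]
For every such $e$ and every $t \ge 0$, the conditional distributions of $X_t$ and of $X_{t+1}$ given $X_0H, \ldots, X_tH$ lie in $\C[G]e$.
\end{mainthm}

\begin{proof}
Suppose that the walk lumps weakly. Lemma~\ref{lemma:annihilator} gives an idempotent $e \in \C[H]$ such that
\[ Sy = 0 \iff ey = 0 \qquad \text{for all } y \in \C[G]. \tag{$\star$} \]
Taking $y = 1-e$ gives $S(1-e) = 0$. By~\eqref{eq:recursion}, $\alpha$ is a sum of elements of $S$, and so is $uw$ for each $u \in S$. Therefore
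\[ \alpha(1-e) = 0 \qquad\text{and}\qquad Sw(1-e) = 0. \]
The first equation gives (i), and on taking masses it gives $e \in \Eb{H}$. The second gives (ii), by ($\star$). Finally $Sd = 0$ by Lemmas~\ref{lemma:Markov} and~\ref{lemma:matrix}, and this gives (iii), by ($\star$).

Conversely, let $e \in \Eb{H}$ satisfy (i), (ii) and (iii). The space $\C[G]e$ contains $\alpha$. It is closed under right multiplication by $w$ because $ew = ewe$, and under each $\pi_C$ because $\pi_C(xe) = \pi_C(x)e$ for $e \in \C[H]$. By~\eqref{eq:recursion} and induction, it contains $u$ and $uw$ for every $u \in S$. This proves the claim about conditional distributions. It also gives $ud = ued = 0$ for every $u \in S$, so the walk lumps weakly by Lemma~\ref{lemma:Markov}.
\end{proof}

\section{Consequences of the proof}\label{sec:consequences}

\subsection{The least and greatest ideals}

\begin{proof}[Proof of Corollary~\ref{cor:extreme}]
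(a) Let $e_\alpha$ be the idempotent in ($\star$). It is real, because history vectors are real and so the spaces $U$ and $U^\perp$ in Lemma~\ref{lemma:annihilator} are closed under complex conjugation. We proved that it lies in $\Eb{H}$ and satisfies (i) and (ii) without using weak lumping. If $f \in \Eb{H}$ also satisfies (i) and (ii), then the induction in \S\ref{sec:proof} gives $S(1-f) = 0$. Hence $e_\alpha = e_\alpha f$ by ($\star$), and so $\C[G]e_\alpha \subseteq \C[G]f$. The walk lumps weakly if and only if $Sd = 0$, that is, if and only if $e_\alpha d = 0$.

(b) Let $A$ be the set of all $f \in \Eb{H}$ satisfying (ii) and (iii). It is non-empty by Theorem~\ref{thm:main}. Let $e$ be the idempotent that Lemma~\ref{lemma:annihilator} provides for $A$. For every $f \in A$ we have $f = fe$, so $e$ has mass $1$ and $\C[G]f \subseteq \C[G]e$. Also $fw(1-e) = fwf(1-e) = 0$ and $fd = 0$. By Lemma~\ref{lemma:annihilator}, $ew(1-e) = 0$ and $ed=0$, so $e \in A$. Thus $J_w = \C[G]e$ is the greatest ideal required, and it contains $\eta_G e = \eta_G$. The last claim now follows from Theorem~\ref{thm:main}.
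\end{proof}

\subsection{Reducible weights}

\begin{proof}[Proof of Theorem~\ref{thm:reducible}]
Irreducibility entered \S\ref{sec:proof} only through Lemma~\ref{lemma:matrix}. So, for any weight, a suitable idempotent exists if and only if the walk lumps weakly with transition matrix $Q_w$. This matrix is invariant, since $\eta_{gB} = g\eta_B$. It remains to show that if the walk lumps weakly with an invariant transition matrix $Q$, then $Q = Q_w$.

Choose a coset $B$ with $\alpha(B) > 0$, and let $v = \pi_B(\alpha)/\alpha(B)$. The first step of the walk shows that $Q(B,C) = (vw)(C)$ for all $C$. By invariance,
\[ Q(gB,C) = Q(B,g^{-1}C) = (gvw)(C) \qquad \text{for all } g \in G. \]
Fix a coset $B'$, and average this equation over the $|H|$ elements $g$ such that $gB = B'$. For each $b \in B$, the product $gb$ runs once through $B'$, so the average of $gv$ is $\eta_{B'}$. Hence $Q(B',C) = (\eta_{B'}w)(C) = Q_w(B',C)$.
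\end{proof}

\end{document}
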